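\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,top=3.5cm,bottom=3.5cm,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cut}{\textup{cut}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{On the subRiemannian cut locus in the free two-step\\
Carnot group of rank three: a short proof%
\thanks{2020 Mathematics Subject Classification. Primary 53C17; Secondary 49J15.
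Key words and phrases. Free Carnot group, cut locus, cut time, helix.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
We give a short proof of the description, due to Myasnichenko and to Montanari and Morbidelli, of the cut locus in the free Carnot group of step two and rank three. Geodesics of this group project to helices. We stop each helix when its chord first becomes parallel to its area vector, and we observe that the ratio of chord to length of the resulting arc increases with the pitch. The intermediate value theorem then shows that all these arcs minimize. The explicit formulas for the cut time and for the distance of cut points follow in a few lines.
\end{abstract}

\section{Introduction and statement of the results}

The difficult step in finding a subRiemannian cut locus is usually the lower bound for the cut time. Symmetries show where a geodesic must stop minimizing, but one still has to prove that it does not stop earlier. In this paper we show that, in the free Carnot group of step two and rank three, this step follows from the intermediate value theorem.

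Let $\V$ be a Euclidean space of dimension three. The group in question is $\F_3=\V\times\wedge^2\V$, with the product
\[
 (x,t)\cdot(\xi,\tau)=\Bigl(x+\xi,\;t+\tau+\frac12\,x\wedge\xi\Bigr).
\]
We write $d(x,t)$ for the subRiemannian distance of $(x,t)$ from the origin and $\Cut_0$ for the cut locus of the origin; both are defined in Section~\ref{sec:prel}. The support of a nonzero bivector $t=y\wedge y'$ is the plane $\supp t=\Span\{y,y'\}$. Our purpose is to give a new proof of the following theorem.

\begin{theorem}[\cite{My,MM}]\label{thm:locus}
The cut locus $\Cut_0$ of $\F_3$ coincides with the set
\[
 \Sigma:=\bigl\{(x,t)\in\F_3:\ t\neq0\ \text{ and }\ x\perp\supp t\bigr\}.
\]
\end{theorem}

Here is the argument. Up to similarities, the extremal paths other than straight lines form a family of helices with one parameter, the pitch. By symmetry, a minimizer which ends on $\Sigma$ is a helix stopped at its \emph{first} passage through $\Sigma$. Such an arc is determined, up to similarity, by the ratio of its chord to its length, a number in $[0,1\mathclose[$. But the continuous function $\abs{x}/d(x,t)$ takes on $\Sigma$ every value in $[0,1\mathclose[$. Hence every one of these arcs occurs as a minimizer.

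\begin{remark}
We know of three earlier proofs of Theorem~\ref{thm:locus}.
\begin{enumerate}[nosep]
\item The first one, by Myasnichenko \cite{My}, rests on a study of conjugate points.
\item The one closest to ours is by Montanari and Morbidelli \cite{MM}. They solve the endpoint equations to find all extremals that reach a given point of $\Sigma$. These form infinitely many families. The shortest family and the cut time are then identified through monotonicity lemmas for the functions $P,Q,R$ recalled below.
\item Li and Zhang \cite{LZ}, building on \cite{Li}, first compute the distance on the whole group and then deduce the cut locus from its regularity.
\end{enumerate}
Our proof of Theorem~\ref{thm:locus} uses no conjugate points and no formula for the distance on $\Sigma$, and it does not solve the endpoint equations. The functions $P,Q,R$ do not occur in it. Apart from the integration of the helix, the only calculus needed concerns the signs of the three functions in \eqref{eq:SUV}.
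\end{remark}

The minimization problem in free groups of step two goes back to Gaveau \cite{Ga} and Brockett \cite{Br}. Rizzi and Serres \cite{RS} produced cut points in every rank by a symmetry argument, which gives the easy inclusion $\Sigma\subset\Cut_0$. Lemma~\ref{lem:sym} below is their argument. From \cite{MM} we take the notation, the endpoint formula of Lemma~\ref{lem:end}, and the plan of testing minimality only at points of $\Sigma$. Both lemmas are proved again here. The new part, as far as we know, is the use of the ratio of chord to length in Lemma~\ref{lem:ratio} and Theorem~\ref{thm:h}.

The proof also gives the two explicit formulas of \cite{MM}. For $\theta>0$ put
\begin{equation}\label{eq:SUV}
 S(\theta)=\frac{\sin\theta}{\theta},\qquad
 U(\theta)=\frac{\theta-\sin\theta\cos\theta}{4\theta^2},\qquad
 V(\theta)=\frac{\sin\theta-\theta\cos\theta}{2\theta^2}.
\end{equation}
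Let $\phi_1\in\mathopen]\pi,\frac32\pi\mathclose[$ be the smallest positive zero of $V$, and define on $[\pi,\phi_1\mathclose[$
\[
 Q=-\frac{US}{V},\qquad W=U-SV,\qquad
 P=-\frac SV\sqrt{\frac WU},\qquad R=\frac{1-S^2}{\sqrt{UW}}.
\]

\begin{theorem}[\cite{MM}]\label{thm:time}
The function $Q$ is an increasing bijection of $[\pi,\phi_1\mathclose[$ onto $[0,+\infty\mathclose[$. If $a,b,z\in\V$ are pairwise orthogonal, $\abs a=\abs b>0$ and $\phi>0$, then the path with control $u(s)=a\cos(2\phi s)+b\sin(2\phi s)+z$ has cut time
\[
 t_\cut=\frac1\phi\,Q^{-1}\Bigl(\frac{\abs z^2}{\abs a^2}\Bigr).
\]
\end{theorem}

\begin{theorem}[\cite{MM}]\label{thm:dist}
The function $P$ is an increasing bijection of $[\pi,\phi_1\mathclose[$ onto $[0,+\infty\mathclose[$, and every $(x,t)\in\Cut_0$ satisfies
\[
 d(x,t)^2=\abs x^2+R(\theta)\abs t,\qquad \theta=P^{-1}\Bigl(\frac{\abs x^2}{\abs t}\Bigr).
\]
\end{theorem}

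Section~\ref{sec:prel} recalls the classical background. In Section~\ref{sec:sigma} we study the first passage of a helix through $\Sigma$ and obtain $\Sigma\subset\Cut_0$. The proof of Theorem~\ref{thm:locus} ends in Subsection~\ref{sec:cut}. Theorems~\ref{thm:time} and~\ref{thm:dist} are deduced in Subsection~\ref{sec:formulas}.

\section{Preliminaries}\label{sec:prel}

\subsection{The group \texorpdfstring{$\F_3$}{F3} and its similarities}

We take $\V=\R^3$ and identify $\wedge^2\R^3$ isometrically with $\R^3$ by $y\wedge y'\mapsto y\times y'$. Then $\supp t=t^\perp$, so that
\[
 \Sigma=\{(x,t)\in\R^3\times\R^3:\ t\neq0,\ x\times t=0\}.
\]
A path $\gamma=(x,t)\in W^{1,2}([0,T],\F_3)$ is \emph{horizontal} if $\dot t=\frac12\,x\times\dot x$. All our paths start at the origin. The \emph{control} of $\gamma$ is $u=\dot x$, its \emph{length} is $\int_0^T\abs u$, and we call $x(T)$ its \emph{chord}. The distance $d(q)$ is the infimum of the lengths of the horizontal paths ending at $q$. We use two classical facts, the Chow--Rashevskii theorem and the existence of minimizers in Carnot groups (see \cite{ABB}):
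\begin{itemize}[nosep]
\item $d$ is finite and continuous on $\R^3\times\R^3$, and positive away from the origin;
\item every $q\ne0$ is the endpoint of a \emph{minimizer}, that is, of a horizontal path with constant speed and length $d(q)$.
\end{itemize}
Clearly $d(x,t)\geq\abs x$. Thus the straight lines $s\mapsto(sx,0)$ minimize on every interval, and $d(x,0)=\abs x$.

A \emph{similarity} is a map
\[
 \Phi(x,t)=\bigl(rMx,\;r^2(\det M)\,Mt\bigr),\qquad r>0,\quad M\in O(3).
\]
Since $My\times My'=(\det M)M(y\times y')$, it sends the horizontal path with control $u$ to the one with control $rMu$. Hence it multiplies lengths and distances by $r$ and sends minimizers to minimizers. It also preserves the set $\Sigma$ and the continuous function
\[
 \kappa(x,t):=\frac{\abs x}{d(x,t)},\qquad (x,t)\neq(0,0).
\]

\subsection{Extremal paths and cut time}

A nonconstant horizontal path is \emph{extremal} if its control is constant or has the form
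\begin{equation}\label{eq:control}
 u(s)=a\cos(2\phi s)+b\sin(2\phi s)+z,
\end{equation}
with $a,b,z$ pairwise orthogonal, $\abs a=\abs b>0$ and $\phi>0$. The next fact is also classical; we include its proof for completeness.

\begin{lemma}\label{lem:extremal}
Every minimizer is extremal. In particular, it is real-analytic.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the curve $x$ minimizes $\int_0^T\abs{\dot x}^2$ among the curves with the same endpoints and the same value of $\frac12\int_0^Tx\times\dot x$. The derivative of this constraint in a direction $v\in W_0^{1,2}$ is $\int_0^Tv\times u$. The Lagrange multiplier rule gives a nonzero pair $(\lambda,\tau)\in\R\times\R^3$ such that $\lambda\dot u=\tau\times u$ in the sense of distributions. If $\lambda\ne0$, then $u$ is constant or rotates uniformly about an axis, which is \eqref{eq:control}. If $\lambda=0$, then $x$ stays in the line $\R\tau$. So $t(T)=0$, the length equals $\abs{x(T)}$, and $u$ is constant.
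\end{proof}

\begin{definition}
The \emph{cut time} of an extremal path $\gamma:[0,+\infty\mathclose[\to\F_3$ is
\[
 t_\cut(\gamma)=\sup\{T\geq0:\ \gamma\text{ minimizes length on }[0,T]\}.
\]
The \emph{cut locus} $\Cut_0$ is the set of the points $\gamma(t_\cut(\gamma))$, where $\gamma$ ranges over the extremal paths with finite cut time.
\end{definition}

For $\mu\geq0$, the \emph{helix of pitch $\mu$} is the horizontal path $\gamma_\mu$ with control $(\cos2s,\sin2s,\mu)$. The path with control \eqref{eq:control} is
\begin{equation}\label{eq:normal}
 s\mapsto\Phi\bigl(\gamma_\mu(\phi s)\bigr),\qquad \mu=\abs z/\abs a,
\end{equation}
where $\Phi$ is a similarity with $r=\abs a/\phi$, $\abs aMe_1=a$, $\abs aMe_2=b$ and $\abs zMe_3=z$. Its cut time is therefore $t_\cut(\gamma_\mu)/\phi$, and it is enough to study the paths $\gamma_\mu$.

\section{Helices and the set \texorpdfstring{$\Sigma$}{Sigma}}\label{sec:sigma}

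\subsection{The first passage through \texorpdfstring{$\Sigma$}{Sigma}}

From \eqref{eq:SUV} we have
\begin{equation}\label{eq:der}
 S'=-2V,\qquad (4\theta^2U)'=2\sin^2\theta,\qquad (2\theta^2V)'=\theta\sin\theta.
\end{equation}
In particular $U>0$. The function $2\theta^2V$ vanishes at $0$, increases on $[0,\pi]$ and equals $-1$ at $\frac32\pi$. So $\pi<\phi_1<\frac32\pi$, and $V>0$ on $\mathopen]0,\phi_1\mathclose[$. On $[\pi,\phi_1]$ the function $S$ is then nonpositive and strictly decreasing, so that $S^2$ is strictly increasing.

\begin{lemma}\label{lem:end}
Let $\theta>0$. Up to a rotation, $\gamma_\mu(\theta)$ is the point
\begin{equation}\label{eq:end}
 x=\theta\,\bigl(0,\,S(\theta),\,\mu\bigr),\qquad t=\theta^2\bigl(0,\,-\mu V(\theta),\,U(\theta)\bigr).
\end{equation}
It belongs to $\Sigma$ if and only if $\theta$ is a zero of $f_\mu:=SU+\mu^2V$.
\end{lemma}

\begin{proof}
Rotate by the angle $\frac\pi2-\theta$ about $e_3$ and use the parameter $\sigma=2s-\theta\in[-\theta,\theta]$. The first component of the path becomes
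\[
 (x_1,x_2,x_3)=\tfrac12\bigl(\cos\sigma-\cos\theta,\ \sin\sigma+\sin\theta,\ \mu(\sigma+\theta)\bigr),
\]
which ends at $(0,\sin\theta,\mu\theta)$. We integrate $t=\frac12\int x\times dx$ by parts, noting that $x_1$ vanishes at both ends:
\begin{align*}
 t_1&=\int x_2\,dx_3-\frac{\mu\theta\sin\theta}2=0,\\
 t_2&=-\int x_1\,dx_3=-\frac\mu4\int_{-\theta}^{\theta}(\cos\sigma-\cos\theta)\,d\sigma=-\mu\theta^2V(\theta),\\
 t_3&=\int x_1\,dx_2=\frac14\int_{-\theta}^{\theta}(\cos\sigma-\cos\theta)\cos\sigma\,d\sigma=\theta^2U(\theta).
\end{align*}
This is \eqref{eq:end}. Finally, $t\neq0$ because $U>0$, and $x\times t=\theta^3f_\mu(\theta)\,e_1$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For each $\mu\geq0$ there is a first time $h(\mu)$ at which $\gamma_\mu$ meets $\Sigma$, and $h(\mu)\in[\pi,\phi_1\mathclose[$. Let $\rho(\mu)$ be the norm of the chord of $\gamma_\mu|_{[0,h(\mu)]}$ divided by the length of this arc. Then $0\leq\rho<1$, and $\rho$ is strictly increasing.
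\end{lemma}

\begin{proof}
The function $f_\mu$ is positive on $\mathopen]0,\pi\mathclose[$, and $f_\mu(\phi_1)=S(\phi_1)U(\phi_1)<0$. So it has a first positive zero $h(\mu)$, which lies in $[\pi,\phi_1\mathclose[$. If $\nu>\mu$, then $f_\nu>f_\mu\geq0$ on $\mathopen]0,h(\mu)]$, because $V>0$ there. Hence $h$ is increasing, and so is $\mu\mapsto S(h(\mu))^2$. The arc has length $h(\mu)\sqrt{1+\mu^2}$, so \eqref{eq:end} gives
\[
 1-\rho(\mu)^2=\frac{1-S(h(\mu))^2}{1+\mu^2}.
\]
The numerator is positive and decreasing, and the denominator is strictly increasing.
\end{proof}

\subsection{Minimizers ending on \texorpdfstring{$\Sigma$}{Sigma}}

\begin{lemma}[cf.\ \cite{RS}]\label{lem:sym}
If $\gamma=(x,t):[0,T]\to\F_3$ is a minimizer and $0<s_0<T$, then $\gamma(s_0)\notin\Sigma$. In particular, $t_\cut(\gamma_\mu)\leq h(\mu)$ for all $\mu\geq 0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma(s_0)\in\Sigma$, and let $M$ be the half-turn about the axis $\R\,t(s_0)$. It fixes both $x(s_0)$ and $t(s_0)$. The path which equals $(Mx,Mt)$ on $[0,s_0]$ and $\gamma$ on $[s_0,T]$ is therefore a minimizer too. Both minimizers are analytic and they agree on $[s_0,T]$, so they agree everywhere. Thus $x(s)$ lies on the axis for $s\leq s_0$. This forces $t(s_0)=0$, a contradiction.
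\end{proof}

\begin{proposition}\label{prop:sigma}
Every $q\in\Sigma$ is the image under a similarity of a point $\gamma_\nu(h(\nu))$ such that $\gamma_\nu$ minimizes on $[0,h(\nu)]$. Consequently $\kappa(q)=\rho(\nu)$ and $q\in\Cut_0$.
\end{proposition}

\begin{proof}
Take a minimizer ending at $q$. It is not a straight line, since straight lines do not meet $\Sigma$. By Lemma~\ref{lem:extremal} and \eqref{eq:normal}, it is similar to an arc $\gamma_\nu|_{[0,\theta]}$, up to a linear change of time. We have $\theta\geq h(\nu)$ because $\gamma_\nu(\theta)\in\Sigma$, while $\theta\leq t_\cut(\gamma_\nu)\leq h(\nu)$ by Lemma~\ref{lem:sym}. So $\theta=t_\cut(\gamma_\nu)=h(\nu)$, which proves all the assertions.
\end{proof}

\section{Determination of the cut time and consequences}

\subsection{Cut time and cut locus}\label{sec:cut}

By Proposition~\ref{prop:sigma}, some helices minimize until they meet $\Sigma$. We now show that all of them do.

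\begin{theorem}\label{thm:h}
For every $\mu\geq0$ the path $\gamma_\mu$ minimizes on $[0,h(\mu)]$, and $t_\cut(\gamma_\mu)=h(\mu)$.
\end{theorem}

\begin{proof}
Consider the segment $q_\lambda=(\lambda e_3,(1-\lambda)e_3)$, $0\leq\lambda\leq1$. It avoids the origin, and $q_\lambda\in\Sigma$ for $\lambda<1$. The function $\kappa$ is continuous along it, with $\kappa(q_0)=0$ and $\kappa(q_1)=1$. Since $0\leq\rho(\mu)<1$, there is a point $q\in\Sigma$ with $\kappa(q)=\rho(\mu)$.

Proposition~\ref{prop:sigma} provides $\nu\geq0$ such that $\gamma_\nu$ minimizes on $[0,h(\nu)]$ and $\rho(\nu)=\kappa(q)=\rho(\mu)$. By Lemma~\ref{lem:ratio}, $\nu=\mu$. So $\gamma_\mu$ minimizes up to the time $h(\mu)$, and by Lemma~\ref{lem:sym} it minimizes no further.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
Proposition~\ref{prop:sigma} gives $\Sigma\subset\Cut_0$. Conversely, straight lines have no cut point. By \eqref{eq:normal} and Theorem~\ref{thm:h}, the cut point of any other extremal path has the form $\Phi(\gamma_\mu(h(\mu)))$, and this point lies in $\Sigma$.
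\end{proof}

\subsection{The explicit formulas}\label{sec:formulas}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
As in \cite{MM}, write $Q=(-S)\cdot(\theta^2U)\cdot(\theta^2V)^{-1}$. By \eqref{eq:der}, the three factors are nonnegative and strictly increasing on $[\pi,\phi_1\mathclose[$. Since $Q(\pi)=0$ and $Q(\phi_1-)=+\infty$, the function $Q$ is an increasing bijection onto $[0,+\infty\mathclose[$. The equation $f_\mu(h(\mu))=0$ says that $h(\mu)=Q^{-1}(\mu^2)$. Now apply Theorem~\ref{thm:h} and \eqref{eq:normal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
On $[\pi,\phi_1\mathclose[$ we have $SV\leq0$, so $W\geq U>0$ and $P,R$ are well defined and continuous. For $\theta$ in this interval let $\mu=\sqrt{Q(\theta)}$, so that $\theta=h(\mu)$, and put $c_\theta=(x,t)=\gamma_\mu(\theta)$. Inserting $\mu^2=-US/V$ in \eqref{eq:end} and using Theorem~\ref{thm:h}, we find
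\[
 \abs x^2=-\theta^2\,\frac{SW}{V},\qquad \abs t=\theta^2\sqrt{UW},\qquad d(x,t)^2-\abs x^2=\theta^2(1-S^2).
\]
Therefore
\begin{equation}\label{eq:PR}
 \abs x^2=P(\theta)\abs t\qquad\text{and}\qquad d(x,t)^2=\abs x^2+R(\theta)\abs t.
\end{equation}
These relations are invariant under similarities. By Proposition~\ref{prop:sigma}, each point of $\Sigma=\Cut_0$ satisfies them for some $\theta\in[\pi,\phi_1\mathclose[$. In particular $P$ maps onto $[0,+\infty\mathclose[$.

It remains to see that $P$ is injective. A dilation and a rotation take $c_\theta$ to $(\pm\sqrt{P(\theta)}\,e_3,e_3)$, and the similarity $(x,t)\mapsto(-x,t)$ exchanges the two signs. So $P(\theta)$ determines $\kappa(c_\theta)=\rho(\mu)$. By Lemma~\ref{lem:ratio} it determines $\mu$, and hence $\theta=h(\mu)$. Being continuous and injective with $P(\pi)=0$, the nonnegative function $P$ is increasing, and \eqref{eq:PR} is the required formula.
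\end{proof}

\end{document}
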